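\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Omgt}{\widetilde{\Omega}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{The Pass Complexity of Streaming Set Cover via Random Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In streaming set cover, an algorithm makes $p$ passes over a list of $m$ subsets of an $n$-element universe and estimates how many of them are needed to cover it. Assadi and Sundaresan (STOC 2026) proved that an $\alpha$-approximation requires
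\[
\Omgt\Big(\frac{m}{\alpha}\cdot\Big(\frac{n}{\alpha}\Big)^{1/p}\Big)
\]
space for all $\alpha$ up to roughly $n^{1/(p+1)}$.

We give a simpler proof of this theorem, for a slightly wider range of parameters. Our elements are independent random $s$--$t$ cuts of a pointer chasing graph, and our sets are bundles of its edges. The analysis of the reduction is one product of probabilities and one union bound, with no concentration inequalities. We also include a short proof of the pointer chasing bound, which the original argument uses as a black box, so only textbook facts are assumed.
\end{abstract}

\section{Introduction}

An instance of set cover consists of $m$ subsets of a universe of size $n$, and asks for the fewest of them whose union is the universe. In the streaming version, introduced by Saha and Getoor~\cite{SG09}, the sets are read one at a time in an adversarial order, over $p$ passes. The algorithm is charged for its memory but not for its running time. Research on this problem has concentrated on two regimes.

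\paragraph{Low Space.} With $\Ot(n)$ space,\footnote{The notation $\Ot$ and $\Omgt$ suppresses factors polylogarithmic in $m$ and $n$.} the best approximation ratio is $\Theta(\sqrt n)$ in one pass~\cite{ER16}. In $p$ passes it is $n^{1/(p+1)}$, up to factors polynomial in $p$~\cite{CW16}.

\paragraph{Low Approximation.} More memory allows much better ratios. Improving on~\cite{DIMV14}, Har-Peled, Indyk, Mahabadi and Vakilian~\cite{HIMV16} obtained an $O(p)$-approximation in $O(p)$ passes and $\Ot(mn^{1/p})$ space, and suggested that this tradeoff between passes and space may be tight. For a decade, lower bounds above $m$ were known only for one pass~\cite{AKL16} or for sublogarithmic ratios~\cite{HIMV16,Ass17}. Assadi and Sundaresan~\cite{AS26} then proved the bound $\Omgt(\frac m\alpha(\frac n\alpha)^{1/p})$ for
\begin{equation}\label{eq:range}
p\ll\frac{\log n}{\log\log n}\qquad\text{and}\qquad p\le\alpha\ll\frac1p\cdot\Big(\frac{n}{\log m}\Big)^{1/(p+1)},
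\end{equation}
and complemented it with a nearly matching $O(p)$-pass algorithm. Theirs is the only earlier proof of this lower bound that we know of.

\subsection{Our Contributions}

We give a short and self-contained proof of the main theorem of~\cite{AS26}, in the following explicit form.

\begin{mdframed}
\begin{theorem}\label{thm:main}
Let $n,p\ge1$ and $m>p$ be integers, and let $1\le\alpha\le\frac1{48}\,(n/\ln m)^{1/(p+1)}$. Suppose a $p$-pass algorithm, given $m$ subsets of $[n]$, outputs an $\alpha$-approximation to the size of a minimum set cover with probability at least $2/3$. Then its space, in bits, is
\[
\Omega\bigg(\frac1{p^5}\cdot\frac m\alpha\cdot\Big(\frac{n}{\alpha\ln m}\Big)^{1/p}\bigg)
=\Omgt\bigg(\frac m\alpha\cdot\Big(\frac n\alpha\Big)^{1/p}\bigg).
\]
\end{theorem}
\end{mdframed}

We make three comments on the statement. The two proofs are compared in Table~\ref{tab:compare}.
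\begin{itemize}
\item The range of $\alpha$ is empty unless $p=O(\log n)$, so the factor $p^5$ is always polylogarithmic.
\item The theorem covers all of~\eqref{eq:range}. It does not need $\alpha\ge p$ or $p\ll\log n/\log\log n$, and its upper limit on $\alpha$ has no factor $1/p$.
\item The condition $m>p$ is also used in~\cite{AS26}, whose proof takes $p\ll m$.\footnote{Smaller $m$ is degenerate. For $m=1$ a counter solves the problem. For $2\le m\le p$, note that $[n]\setminus A$ and $[n]\setminus B$ cover $[n]$ exactly when $A\cap B=\emptyset$. Deciding this takes $\Omega(n)$ bits of randomized communication~\cite{KS92}, which gives the stronger space bound $\Omega(n/p)$.}
\end{itemize}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.7cm}|p{6.9cm}|p{5.2cm}|}
\hline
Step & Proof in~\cite{AS26} & This proof\\
\hline\hline
Sampling & random sets of a fixed size, then a random equipartition of each & independent coins with one bias\\
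\hline
Input sets & three rules, depending on the player & one rule\\
\hline
Small cover & induction over the players & an $s$--$t$ path leaves every cut\\
\hline
No small cover & a separate case for $p+1$ special sets, two Chernoff bounds under negative correlation, conditioning, and a union bound & one product of probabilities and a union bound\\
\hline
Pointer chasing & cited from~\cite{AN21} & proved in Appendix~\ref{app:pc}\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

\subsection{Our Techniques}

We build directly on~\cite{AS26}, which reduces from $(p+1)$-player pointer chasing. There, every location has a public random block of elements, a pointer is encoded as the difference of two blocks, and an input set is the union of $b$ such differences. The $b$ blocks belonging to one input set are sampled to be disjoint. When the answer is negative, this ensures that the $p+1$ special sets, which hold the pointers being chased, miss the intersection $T$ of the visited blocks. One concentration bound shows that $T$ is large. Conditioned on this, a second one shows that a small collection of the remaining sets is unlikely to cover $T$.

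\paragraph{Our approach.} We keep pointer chasing, the encoding by differences, and the packing of $b$ pointers into a set, all of which are due to~\cite{AS26}. We change the distribution, and we analyze it one element at a time.

Our starting point is that reachability is already a covering problem: a collection of edges contains an $s$--$t$ path exactly when every $s$--$t$ cut is left by one of them. There are too many cuts to use them all as elements, so we sample $n$ of them, putting each vertex on the side of $s$ with probability $q\approx1/(\alpha b)$. A path of $p+1$ edges still covers every sample. Suppose instead that $s$ reaches only $p$ other vertices, and $t$ is not among them. Fix any $O(\alpha pb)$ edges. A cut escapes them all if it contains those $p$ vertices and omits all other tails of these edges besides $s$. This has probability $\Omega(q)^p$, so $n\approx\alpha\log m\cdot O(\alpha b)^p$ samples suffice for a union bound over all choices of $O(\alpha p)$ sets. Solving for $b$ gives the theorem, since chasing among $mb$ pointers takes about $mb$ space.

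This argument does not depend on how the edges are grouped into sets. That is why it needs no disjoint blocks, no special sets, and no estimate of $|T|$.

The probabilistic tools are old. Using biased coins to include a few given items and exclude many others is the usual construction of cover-free families (see~\cite{SWZ00}), and is known as random separation in parameterized algorithms~\cite{CCC06}. The union bound is the one behind element sampling~\cite{DIMV14,HIMV16}. Random set systems were used in communication lower bounds for set cover already by Nisan~\cite{Nis02}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. The size of a minimum cover is $\opt$, with $\opt=\infty$ if there is no cover (see Remark~\ref{rem:feasible} for instances promised to have one). An $\alpha$-approximation is a value between $\opt$ and $\alpha\cdot\opt$.

In a directed graph with distinguished vertices $s$ and $t$, a \emph{cut} is a vertex set $X$ with $s\in X$ and $t\notin X$. An edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. It \emph{leaves} $X$ if $u\in X$ and $v\notin X$.

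\paragraph{Pointer chasing.} We use the multi-party form of the problem of Papadimitriou and Sipser~\cite{PS84}, and name its two possible answers $s$ and $t$.

\begin{definition}\label{def:pc}
For integers $p,N\ge1$, the problem $\PC_{p,N}$ is as follows.
\begin{itemize}
\item The vertices are $s$, $t$, and $p$ disjoint layers $V_1,\dots,V_p$ of $N$ further vertices each. Put $V_0=\{s\}$ and $V_{p+1}=\{s,t\}$.
\item For $i\in[p+1]$, player $P_i$ holds a function $f_i\colon V_{i-1}\to V_i$, viewed as the edges $(u,f_i(u))$.
\item There are $p$ rounds. In each, the players write one message apiece on a shared board, in the order $P_{p+1},P_p,\dots,P_1$.
\item Let $z_0=s$ and $z_i=f_i(z_{i-1})$. The goal is to determine $z_{p+1}$ from the final board and the public coins.
\end{itemize}
\end{definition}

Thus $t$ has no outgoing edge and every other vertex has exactly one. After $p+1$ steps, the walk from $s$ either arrives at $t$ or returns to $s$. The following bound is of a standard type (cf.~\cite{NW93,AN21}), and we prove it in Appendix~\ref{app:pc}.

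\begin{proposition}\label{prop:pc}
If a public-coin protocol with $w$-bit messages solves $\PC_{p,N}$ with probability at least $3/5$ on every input, then $w\ge N/(200p^4)$.
\end{proposition}

\section{Proof of the Main Result}

Let $\alg$ be an algorithm as in Theorem~\ref{thm:main} that uses $w$ bits of space. We turn it into a protocol for pointer chasing and then apply Proposition~\ref{prop:pc}.

\subsection{Protocol for Pointer Chasing}

\paragraph{Parameters:}
\begin{equation}\label{eq:params}
a=\Big\lfloor\frac{m-1}{p}\Big\rfloor,\qquad
b=\bigg\lfloor\frac1{48\alpha}\Big(\frac{n}{\alpha\ln m}\Big)^{1/p}\bigg\rfloor,\qquad
N=ab,\qquad q=\frac1{4\alpha b}.
\end{equation}
The hypotheses $m>p$ and $(48\alpha)^{p+1}\le n/\ln m$ give $a,b\ge1$.

\begin{mdframed}
\textbf{The set cover instance for an input of $\PC_{p,N}$.}
\begin{enumerate}
\item \textbf{Elements.} Using public coins, sample cuts $X_1,\dots,X_n$. Each vertex other than $s$ and $t$ joins each cut independently with probability $q$.
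\item \textbf{Sets.} Each player splits their edges into as few \emph{bundles} of at most $b$ edges as possible. A bundle $F$ gives the set
\[
S_F=\{e\in[n]:\text{some edge of $F$ leaves $X_e$}\}.
\]
\end{enumerate}
\end{mdframed}

Player $P_1$ has one bundle and every other player has $a$, so there are $ap+1\le m$ sets. Player $P_1$ adds empty bundles to make the number exactly $m$.

\begin{lemma}\label{lem:gap}
Fix any input of $\PC_{p,N}$. If $z_{p+1}=t$, then $\opt\le p+1$. If $z_{p+1}=s$, then $\opt>2\alpha p$ with probability at least $15/16$.
\end{lemma}

\begin{proof}
If $z_{p+1}=t$, the path $z_0,\dots,z_{p+1}$ starts inside every cut and ends outside it. So the bundles containing its $p+1$ edges give a cover.

If $z_{p+1}=s$, no edge leaves $Z=\{s,z_1,\dots,z_p\}$. Fix a list of $k=\lfloor2\alpha p\rfloor$ bundles, with repetitions allowed. Let $W$ consist of the tails of their edges that lie outside $Z$. Then $|W|\le2\alpha pb$ and $s,t\notin W$. The list fails to cover $e$ whenever
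\[
Z\subseteq X_e\qquad\text{and}\qquad W\cap X_e=\emptyset,
\]
since an edge with tail in $Z$ then has its head in $X_e$, and an edge with tail in $W$ starts outside $X_e$. This event has probability
\begin{equation}\label{eq:miss}
q^p(1-q)^{|W|}\ \ge\ \big(q\,(1-q)^{2\alpha b}\big)^p\ \ge\ (8\alpha b)^{-p}\ \ge\ \frac{6^p\alpha\ln m}{n}\ \ge\ \frac{6\alpha p\ln m}{n}.
\end{equation}
The second step uses $(1-q)^{2\alpha b}\ge1-2\alpha bq=1/2$, and the third uses the choice of $b$.

The $n$ cuts are independent, so the list covers $[n]$ with probability at most $\exp(-6\alpha p\ln m)=m^{-6\alpha p}$. There are $m^k\le m^{2\alpha p}$ lists. Hence $\Pr[\opt\le2\alpha p]\le m^{-4\alpha p}\le1/16$.
\end{proof}

\subsection{Finishing the Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The players build their own sets without communicating. Using public coins, they run $\alg$ on the stream that lists the sets of $P_{p+1},P_p,\dots,P_1$ in this order. Each player feeds in their sets and writes the memory state of $\alg$ on the board. The $p$ passes thus take $p$ rounds of $w$-bit messages. The answer is $t$ if the estimate of $\alg$ is at most $2\alpha p$, and $s$ otherwise.

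Since $\alpha(p+1)\le2\alpha p$, Lemma~\ref{lem:gap} shows that the answer is correct with probability at least $2/3-1/16>3/5$ on every input. Each floor in~\eqref{eq:params} loses at most a factor of two, so Proposition~\ref{prop:pc} gives
\[
w\ \ge\ \frac{ab}{200p^4}\ =\ \Omega\bigg(\frac1{p^5}\cdot\frac m\alpha\cdot\Big(\frac{n}{\alpha\ln m}\Big)^{1/p}\bigg).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:feasible}
As in~\cite{AS26}, the reduction does not guarantee that a cover exists. If $\alg$ only has to work when one does, the theorem still holds for $m\ge10\alpha p$, with $96$ in place of $48$. Reserve $2k$ of the $m$ sets for $P_1$, and put each element into one of them, chosen uniformly and independently. Take $a=\lfloor(m-2k-1)/p\rfloor=\Omega(m/p)$. The reserved sets form a cover, but a list of $k$ sets includes at most half of them. So the bound~\eqref{eq:miss} loses a factor of two, which the new constant restores. Some lower limit on $m$ is necessary here, since for $m\le\alpha$ the value $m$ is always a valid output.
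\end{remark}

\appendix
\section*{Appendix}

\section{The Lower Bound for Pointer Chasing}\label{app:pc}

We prove Proposition~\ref{prop:pc} by the round-by-round method of Nisan and Wigderson~\cite{NW93}, adapted to $p+1$ players. We claim no novelty for the method. For two players, sharper bounds appear in~\cite{Yeh20,MYZ25}, and a short proof for deterministic protocols appears in~\cite{Vio25}.

\paragraph{Notation.} Let $A$ and $B$ be random variables, with $A$ taking values in a finite set $V$. Let $U$ be uniform on $V$ and independent of $B$. We write $\Delta(A\mid B)$ for the total variation distance between $(A,B)$ and $(U,B)$. Equivalently, it is the expected distance from uniform of the distribution of $A$ given $B$. We use three standard facts.
\begin{enumerate}
\item[(a)] If $B'$ is a function of $B$, then $\Delta(A\mid B')\le\Delta(A\mid B)$.
\item[(b)] If $\phi$ takes values in $[0,1]$, then $\E\phi(A,B)\le\Delta(A\mid B)+\E\phi(U,B)$.
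\item[(c)] If $A_1,\dots,A_N$ are independent and uniform on $V$, and $B$ takes at most $2^C$ values, then $\frac1N\sum_j\Delta(A_j\mid B)\le\sqrt{C/N}$.
\end{enumerate}
The first two are basic properties of total variation distance. For the third, Pinsker's inequality and the independence of the $A_j$ (see~\cite{CT06}) give
\[
\sum_j\Delta(A_j\mid B)^2\le\sum_jI(A_j;B)\le I(A_1,\dots,A_N;B)\le C,
\]
and (c) follows by Cauchy--Schwarz.

\begin{proof}[Proof of Proposition~\ref{prop:pc}]
Choose $f_1,\dots,f_{p+1}$ uniformly and independently. By averaging, fix the coins so that the protocol is deterministic and still succeeds with probability at least $3/5$. The board holds at most $C=p(p+1)w$ bits.

For $i\in[p]$, let $B_i$ be the board just before $P_i$ speaks in round $i$. Let $B_{p+1}$ be the final board, which is what $P_{p+1}$ would see at the start of round $p+1$. Put $\delta_i=\Delta(z_i\mid B_i)$, with $z_i$ ranging over $V_i$. Since $B_1$ is written before $P_1$ ever speaks, $\delta_1=0$. We claim that
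\[
\delta_{i+1}\le\delta_i+\sqrt{C/N}\qquad\text{for all }i\in[p].
\]

Let $g$ denote all the inputs other than $f_{i+1}$. We need two observations.
\begin{itemize}
\item The board $B_i$ ends with the round-$i$ message of $P_{i+1}$, so this player is silent between $B_i$ and $B_{i+1}$. Hence $(B_i,g)$ determines $B_{i+1}$. Also, $g$ determines $z_i$.
\item Each message depends only on its writer's input and the earlier messages, so the inputs that produce a given value of $B_i$ form a product set. Hence $f_{i+1}$ and $g$ are independent given $B_i$.
\end{itemize}
For $v\in V_i$, let $\phi(v,B_i)\in[0,1]$ be the distance from uniform of the distribution of $f_{i+1}(v)$ given $B_i$. Then
\begin{align*}
\delta_{i+1}&\le\Delta\big(f_{i+1}(z_i)\mid B_i,g\big)&&\text{by (a) and the first observation}\\
&=\E\phi(z_i,B_i)&&\text{by both observations}\\
&\le\delta_i+\frac1N\sum_{v\in V_i}\Delta\big(f_{i+1}(v)\mid B_i\big)&&\text{by (b)}\\
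&\le\delta_i+\sqrt{C/N}&&\text{by (c)}.
\end{align*}

This proves the claim, so $\delta_{p+1}\le p\sqrt{C/N}$. The output is a function of $B_{p+1}$ and $|V_{p+1}|=2$, so by (b) it equals $z_{p+1}$ with probability at most $1/2+\delta_{p+1}$. Therefore $p\sqrt{C/N}\ge1/10$. As $C\le2p^2w$, we conclude that $w\ge N/(200p^4)$.
\end{proof}

\end{document}
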